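# U-statistics of Feynman–Kac particle systems: optimal rates, growing order, and a critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Moral, Patras and Rubenthaler proved asymptotic normality for U-statistics of Feynman–Kac particle systems, for a fixed bounded kernel at a fixed time. We prove an optimal Berry–Esseen bound, exponential inequalities, and limit theorems for all bounded degenerate kernels. The bounds allow the order q to grow with the number N of particles, and are uniform in time for stable models. For diffusive motion in dimension d, the worst-case bias has order q/N if d<4 and q^{2−4/d}/N if d>4. Below dimension four, the central limit theorem extends to square-integrable kernels of order o(N).

## 1. Setting and results

### 1.1 The model

Let X be a càdlàg Markov process on a Polish space E, with measurable transition kernels $P_{s,t}$. Let $0\le V_t(x)\le v$ be measurable.

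The particles $\xi^1,\dots,\xi^N$ start i.i.d. with law $\eta_0$ and move independently like X. Each ordered pair $(i,j)\in[N]^2$ carries an independent Poisson process of *arrows* of rate $v/N$. At an arrow at time s, particle i jumps onto particle j with probability $V_s(\xi^i_s)/v$. This is the system of [1]. Write $\mu^k_t$ for the law of $(\xi^1_t,\dots,\xi^k_t)$, and set

$$Q_{s,t}f(x)=\mathbb E_{s,x}\big[f(X_t)e^{-\int_s^tV_u(X_u)du}\big],\qquad \Phi_{s,t}(\nu)=\frac{\nu Q_{s,t}}{\nu Q_{s,t}1},$$

$$\eta_t=\Phi_{0,t}(\eta_0),\qquad \bar Q_{s,t}=e^{\int_s^t\eta_u(V_u)du}Q_{s,t},\qquad \bar V_s=V_s-\eta_s(V_s).$$

Thus $\eta_s\bar Q_{s,t}=\eta_t$. The symbol $\|\cdot\|$ denotes the supremum norm, or its dual norm on measures.

Throughout, times lie in $[0,T)$ with $T\le\infty$, and for some $K\ge2$ and $\lambda>0$,

$$\|\Phi_{s,t}(\nu)-\Phi_{s,t}(\nu')\|\le Ke^{-\lambda(t-s)}\quad\text{for all }\nu,\nu'\text{ and }s\le t<T.\tag{S}$$

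**For finite T this is no assumption:** take $\lambda=1$ and $K=2e^T$. For $T=\infty$ it is the usual stability condition. Unless indicated, constants $C,c>0$ depend only on $v,K,\lambda$, and on $d,D$ when condition $(H_d)$ below is assumed.

For symmetric F on $E^q$, let

$$U(F)=\binom Nq^{-1}\sum_{i_1<\dots<i_q}F(\xi_t^{i_1},\dots,\xi_t^{i_q}),\qquad\theta=\eta_t^{\otimes q}(F).$$

A function is *canonical* if its $\eta_t$-integral in each variable vanishes identically. The Hoeffding decomposition $F=\theta+\sum_{\emptyset\ne S\subset[q]}h_{|S|}(x_S)$, with $h_k$ canonical, gives $U(F)=\theta+\sum_k\binom qkU(h_k)$. For $\eta_t$-centred $f,g$, put

$$W_t(f,g)=2\int_0^t\eta_s(V_s)\,\eta_s(\bar Q_{s,t}f\cdot\bar Q_{s,t}g)\,ds,\qquad\sigma_t^2(f)=\eta_t(f^2)+W_t(f,f).$$

The worst-case bias of a U-statistic of order q is

$$\Delta_q=\sup_{\|F\|\le1}|\mathbb EU(F)-\theta|=\|\mu^q_t-\eta_t^{\otimes q}\|.$$

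### 1.2 Previous results

Del Moral, Patras and Rubenthaler [1] proved a central limit theorem for $U(F)$ with t, q and the bounded kernel F fixed, without a rate. They obtained degenerate limits for product kernels. I know of no stronger limit theorem for U-statistics of this system.

More is known for q=1. The variance $\sigma_t^2$ appears in [2,3]. Time-uniform moment and exponential bounds are proved in [3,4,5]. Del Moral and Tindel [6] proved a Berry–Esseen bound in discrete time at a fixed horizon. For McKean–Vlasov diffusions, [7] gives a time-uniform Wasserstein rate.

The known general bounds on $\Delta_q$ have order $q^2/N$ [8,9]. In discrete time with mixing transition densities, blocks of size $o(N)$ are asymptotically independent [10]. For diffusions interacting through their drifts, the sharp rate is $q/N$ [11,12,13]. The results of [10–13] do not cover our system, where particles jump onto one another at times arbitrarily close to t.

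### 1.3 New results

**Theorem 1 (arbitrary motion, bounded measurable kernels).**

(a) If h is symmetric and canonical of order $k\le N$, then for $p,x\ge2$,

$$\|U(h)\|_{L^p}\le\Big(\frac{Cpk}N\Big)^{k/2}\|h\|,\qquad \mathbb P\Big(|U(h)|>\Big(\frac{Cxk}N\Big)^{k/2}\|h\|\Big)\le e^{-x}.$$

(b) Let F have order $q\le N$, with $\zeta=\eta_t(h_1^2)>0$ and $\|h_k\|\le B^k\sqrt\zeta$ for all k. Then, uniformly in $t<T$,

$$\sup_z\Big|\mathbb P\Big(\frac{\sqrt N(U(F)-\theta)}{q\,\sigma_t(h_1)}\le z\Big)-\mathbb P(\mathcal N(0,1)\le z)\Big|\le C_B\frac q{\sqrt N}.$$

(c) Fix t and k. Let $\mathbb G$ be the centred Gaussian field with covariance $\eta_t(fg)+W_t(f,g)$. For every symmetric canonical h of order k, $N^{k/2}U(h)$ converges in law to a variable $\mathcal H_k(h)$. The map $\mathcal H_k$ is the linear extension, continuous in the sense of §3.4, of

$$\sum_k\mathcal H_k(f^{\otimes k})\frac{z^k}{k!}=\exp\big(z\mathbb G(f)-z^2\eta_t(f^2)/2\big).$$

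Every bounded kernel with $\zeta>0$ satisfies the hypothesis of (b) with $B=2\|F\|/\sqrt\zeta$. Neither the rate $N^{-1/2}$ nor the range $q=o(\sqrt N)$ can be improved under that hypothesis, even when $V=0$ [14]. Parts (a) and (c) extend i.i.d. results of Arcones–Giné [15] and Dynkin–Mandelbaum [16]. (The variance printed in Corollary 3.2 of the arXiv version of [1] omits the centring and the term $W_t$.)

The next two theorems assume d-dimensional smoothing:

$$\|P_{s,t}f\|\le D(t-s)^{-d/4}\|f\|_{L^2(\eta_t)}\qquad(0<t-s\le1).\tag{$H_d$}$$

For example, take a smooth elliptic diffusion on a compact connected d-manifold, any bounded V, and $\eta_0\ge c\,\mathrm{vol}$. Standard heat kernel bounds give $\eta_t\ge c'\,\mathrm{vol}$, condition $(H_d)$, and (S) with $T=\infty$.

Write $\chi(\mu|\nu)=\|d\mu/d\nu-1\|_{L^2(\nu)}$.

**Theorem 2 (critical dimension).**

(a) Under $(H_d)$, for all $q\le N$ and $t<T$,

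$$\Delta_q\le C\frac{r_d(q)}N,\qquad r_d(q)=\begin{cases}q&d<4,\\ q\log(2q)&d=4,\\ q^{2-4/d}&d>4.\end{cases}$$

(b) Under $(H_d)$ with $d<4$, we have $\chi(\mu^n_t|\eta_t^{\otimes n})\le Cn/N$ for $n\le cN$.

(c) Fix t, let N be large, and let $2\le q\le N$. If $W_t(f,f)>0$ for some bounded centred f, then $\Delta_q\ge c_{t,f}\,q/N$. For Brownian motion on the torus $\mathbb T^d$, $d\ge5$, with $V\equiv1$, uniform $\eta_0$ and $t\ge1$,

$$\Delta_q\ge c\min(1,q^{2-4/d}/N).$$

So (a) is sharp in every integer dimension except four, where a logarithmic gap remains. In the torus model, q particles are asymptotically i.i.d. exactly when $q=o(N)$ if $d\le3$, and exactly when $q=o(N^{d/(2d-4)})$ if $d\ge5$.

**Theorem 3 (square-integrable kernels of order o(N)).** Assume $(H_d)$ with $d<4$. Let t, q and the symmetric kernel $F\in L^2(\eta_t^{\otimes q})$ depend on N, with $\zeta=\eta_t(h_1^2)>0$. Suppose that $h_1^2/\zeta$ is uniformly integrable under $\eta_t$, and that

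$$\operatorname{Var}_{\eta_t^{\otimes q}}(F)/(N\zeta)\to0.$$

Then $\sqrt N(U(F)-\theta)/(q\sigma_t(h_1))$ converges in law to $\mathcal N(0,1)$.

The variance condition is the one used for i.i.d. samples in [17]. It allows every $q=o(N)$ when $\operatorname{Var}(F)=O(q\zeta)$.

Some restriction on d is necessary. In the torus model, the last arrow leaves two particles at distance $O_{\mathbb P}(N^{-1/2})$. For $4<a<d/2$, the kernel $\operatorname{dist}(x,y)^{-a}$ is square-integrable, yet its U-statistic tends to infinity in probability.

## 2. Correlations of all orders

Let $\pi_tf=f-\eta_t(f)$ and $c^k_t(F)=\mu^k_t(\pi_t^{\otimes k}F)$, with $c^0_t=1$. Writing $c^S_t$ for $c_t^{|S|}$ acting on the variables in S,

$$\mu^n_t=\sum_{S\subset[n]}c^S_t\otimes\eta_t^{\otimes S^c}.\tag{1}$$

Only sets S containing all the centred variables of a test function contribute.

**Proposition 4.** There is a constant $M\ge2$ such that $\|c^k_t\|\le(Mk/N)^{k/2}$ for $1\le k\le N$ and $t<T$. Moreover, $\|c^1_t\|\le M/N$.

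The use of a hierarchy for such correlations follows Paul, Pulvirenti and Simonella [18], who obtain $(C_tk^2/N)^{k/2}$ for Kac-type models; see also [12]. Having k in place of $k^2$ is essential below.

### 2.1 The hierarchy

Let $x^{i\leftarrow j}$ be x with $x_i$ replaced by $x_j$. The particle semigroup is the perturbation of $P^{\otimes N}$ by the bounded operator

$$\mathcal J_sG(x)=\frac1N\sum_{i,j}V_s(x_i)\big(G(x^{i\leftarrow j})-G(x)\big).$$

Suppose $G_s=P^{\otimes N}_{s,t}G_t+\int_s^tP^{\otimes N}_{s,u}H_u\,du$, with G and H bounded. Duhamel's formula and Fubini's theorem give

$$\mu^N_t(G_t)-\mu^N_r(G_r)=\int_r^t\mu^N_s(\mathcal J_sG_s-H_s)\,ds.\tag{2}$$

Apply this to $F_s=\bar Q_{s,t}^{\otimes k}F$, for which $H_s=-\sum_{i\le k}\bar V_s(x_i)F_s$. Then $\mathcal J_sF_s-H_s=N^{-1}\sum_{i\le k,\,j\le N}\Gamma^{ij}_sF_s$, where

$$\Gamma^{ij}_sF(x)=V_s(x_i)F(x^{i\leftarrow j})-\eta_s(V_s)F(x).$$

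Exchanging the labels i and j when $j>k$ yields

$$\mu^k_t(F)=\mu^k_r(F_r)+\int_r^t\Big[k\Big(1-\frac kN\Big)\mu^{k+1}_s(F_s\otimes\bar V_s)+\frac1N\sum_{i,j\le k}\mu^k_s(\Gamma^{ij}_sF_s)\Big]ds.\tag{3}$$

This holds for any exchangeable law at time r and any reference flow $\eta_s=\Phi_{r,s}(\eta_r)$.

If F is canonical, then $F_s$ and $F_s\otimes\bar V_s$ are canonical at time s, and $\Gamma_s^{ij}F_s$ is centred in every variable except i and j. Writing $\mathrm{Id}=\pi_s+\eta_s$ in these variables splits it into at most four *canonical pieces*, of orders k, k−1 and k−2.

We use the weights $w_k(\rho)=(\rho^2k/N)^{k/2}$, with $w_0=1$. Quantities indexed by −1 or N+1 are zero. For $\rho\ge1$ and $1\le k\le N$,

$$\frac{w_{k+1}}{w_k}\le2\rho\sqrt{\frac{k+1}N},\qquad\frac{w_{k-j}}{w_k}\le\Big(\frac N{\rho^2k}\Big)^{j/2}\quad(j=1,2).\tag{4}$$

In particular,

$$\frac kN(w_k+w_{k-1}+w_{k-2})\le\Big(\frac kN+\frac2\rho\Big)w_k\le3w_k.\tag{5}$$

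### 2.2 Proof of Proposition 4

Let $a_k(t)\le1$ be the supremum of $|\mu^k_t(F)|$ over canonical F with $\|F\|\le1$. Then $a_k(t)\le\|c_t^k\|\le2^ka_k(t)$.

**Step 1: finite time.** In the generality of (3), suppose that $a_k(r)\le w_k(\rho_0)$ for all k, with $\rho_0\ge1$. We claim that

$$a_k(t)\le w_k(2\rho_0e^{55v(t-r)}).\tag{6}$$

By (3),

$$a_k(t)\le e^{kv(t-r)}a_k(r)+kv\int_r^te^{kv(t-s)}\Big[a_{k+1}+\frac{8k}N(a_k+a_{k-1}+a_{k-2})\Big](s)\,ds.$$

Let $\rho(s)=\rho_0e^{55v(s-r)}$. Let $R<\infty$ be the supremum of $a_k(s)/w_k(\rho(s))$ over $k\le N$ and s in a bounded interval starting at r.

If $w_k(\rho(t))\ge1$, the ratio at $(k,t)$ is at most 1. Otherwise (4) gives $w_{k+1}(\rho(s))\le3w_k(\rho(s))$ for $s\le t$. By (5), the bracket is then at most $27Rw_k(\rho(s))$, so the ratio is at most $1+R/2$. Hence $R\le2$, which proves (6).

**Step 2: sampling without replacement.** Suppose the particles form a uniform permutation of a fixed configuration, and take its empirical measure as reference. For canonical F we have $\sum_{j\le N}F(\xi^1,\dots,\xi^{k-1},\xi^j)=0$. Therefore

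$$(N-k+1)\mu^k(F)=-\sum_{j<k}\mu^{k-1}\big(F(x^{k\leftarrow j})\big).$$

For $k\le N/2$ this gives $a_k\le(2k/N)(2a_{k-1}+a_{k-2})$. By induction and (4), $a_k\le w_k(5)$. For $k>N/2$ the same bound is trivial.

**Step 3: a rough bound, uniform in time.** Given $\delta\in(0,1)$, choose $T_0$ with $Ke^{-\lambda T_0}\le\delta/2$. For $t\ge T_0$, the law at time $r=t-T_0$ is a mixture of the laws in Step 2.

For each component, with empirical measure m, apply (6) with reference $\eta'=\Phi_{r,t}(m)$. Expand $\pi_t=(\mathrm{Id}-\eta')+(\eta'-\eta_t)$ in every variable. Since $\|\eta'-\eta_t\|\le\delta/2$,

$$\|c^k_t\|\le\big(\delta/2+20e^{55vT_0}\sqrt{k/N}\big)^k.$$

For $t<T_0$ this follows from (6) with $r=0$. So there is $\varepsilon\in(0,\delta^4]$ such that

$$\|c^k_t\|\le\delta^k\qquad(k\le\varepsilon N,\ t<T).\tag{7}$$

**Step 4: closing the hierarchy.** By (S),

$$\bar Q_{s,t}1(x)=\exp\int_s^t(\eta_u-\Phi_{s,u}(\delta_x))(V_u)\,du\le e^{vK/\lambda}.$$

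Hence, with $K_1=Ke^{vK/\lambda}$,

$$\|\bar Q_{s,t}f\|\le K_1e^{-\lambda(t-s)}\|f\|\qquad\text{if }\eta_t(f)=0.\tag{8}$$

For canonical F of order k, define

$$\|F\|_{(t)}=\sup_{s_1,\dots,s_k\in[0,t]}e^{\lambda\sum_i(t-s_i)}\Big\|\Big(\bigotimes_i\bar Q_{s_i,t}\Big)F\Big\|.$$

Then $\|F\|\le\|F\|_{(t)}\le K_1^k\|F\|$ and $\|F_s\|_{(s)}\le e^{-\lambda k(t-s)}\|F\|_{(t)}$.

In this norm, tensoring with $\bar V$ costs a factor at most $vK_1$. Passing from F to a canonical piece of $\Gamma^{ij}F$ costs at most $8vK_1^2$. Indeed, these operations commute with the operators acting on the other variables, and (8) handles the at most two variables involved.

Let $A_k$ be the supremum of $|\mu^k_t(F)|$ over $t<T$ and canonical F with $\|F\|_{(t)}\le1$. In (3) with $r=0$ the initial term vanishes. Thus, for a constant $C_0\ge1$,

$$A_k\le C_0\Big[A_{k+1}+\frac kN(A_k+A_{k-1}+A_{k-2})\Big].\tag{9}$$

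Take $\delta=1/(10C_0)$ and $n=\lfloor\varepsilon N\rfloor$. If $n\ge1$, set $\rho=\delta\sqrt{N/n}$, so that $1/\delta\le\rho\le\delta\sqrt{2/\varepsilon}$. Let $R=\max_{0\le k\le n}A_k/w_k(\rho)$.

The ratio is 1 at $k=0$, and at most 1 at $k=n$ by (7). For $0<k<n$, it is at most $5C_0\delta R=R/2$ by (4), (5) and (9). Hence $R\le1$, and $\|c^k_t\|\le(2K_1)^kw_k(\rho)$ for $k\le n$.

For $k>\varepsilon N$, use $\|c^k_t\|\le2^k\le(4k/(\varepsilon N))^{k/2}$. Finally, (9) with $k=1$ gives $A_1\le C/N$. ∎

**Corollary 5.** For fixed n, $N^{n/2}c^n_t$ converges in total variation, locally uniformly in t. For centred f, $Nc^2_t(f\otimes f)\to W_t(f,f)$.

This is a version of the Wick theorem of [1].

*Proof.* The cases $n=0,1$ are clear. For canonical F of order $n\ge2$, (3) and Proposition 4 give

$$N^{n/2}c^n_t(F)=\sum_{i\ne j}\int_0^tN^{(n-2)/2}c_s^{n-2}\big(\eta_s^{(i)}\eta_s^{(j)}\Gamma_s^{ij}F_s\big)ds+O(N^{-1/2}\|F\|),$$

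where $\eta_s^{(i)}$ integrates variable i. Induct on n. For $F=f\otimes f$ the main term is $W_t(f,f)$. ∎

## 3. Proof of Theorem 1

### 3.1 Moments

It suffices to treat even p and $\|h\|=1$. Put $n=pk$ and $\varepsilon=Mn/N$. We may assume $\varepsilon\le1$, since $|U(h)|\le1$.

Write $U(h)^p$ as an average over p independent uniform injections $[k]\to[N]$, and reveal their n values successively. Each value repeats an earlier one with conditional probability at most $2n/N\le\varepsilon$. So exactly r repeats occur with probability at most $\binom nr\varepsilon^r$.

In that case at least $n-2r$ indices occur exactly once, and the product of kernels is centred in those variables. By (1) and Proposition 4, its expectation has modulus at most $2^n\varepsilon^{(n-2r)/2}$. Summing over r gives $\mathbb EU(h)^p\le4^n\varepsilon^{n/2}$. Markov's inequality with $p=x$ gives the tail bound. This proves (a).

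### 3.2 A generating function

For bounded complex $\eta_t$-centred g, set

$$\Psi_t(g)=\mathbb E\prod_{i=1}^N\big(1+g(\xi^i_t)/\sqrt N\big),\qquad\widehat\Psi_t(g)=e^{-W_t(g,g)/2}\Psi_t(g).$$

Here $W_t$ is extended bilinearly. By (8), $|W_t(f,g)|\le C\|f\|\|g\|$.

**Lemma 6.** If $N\ge C$ and $\|g\|\le(\log N)^{2/3}$, then $|\widehat\Psi_t(g)-1|\le C(\|g\|+\|g\|^3)/\sqrt N$.

*Proof.* Let $m(\rho)$ be the supremum of $|\widehat\Psi_t(g)|$ over $t<T$ and $\|g\|_{(t)}\le\rho$. Expanding the product and using Proposition 4 gives $|\Psi_t(g)|\le\sum_k(Mk)^{k/2}\|g\|^k/k!$. Hence $m(\rho)\le e^{C\rho^2}$ for $\rho\ge1$.

Let $\|g\|_{(t)}\le\rho$ with $1\le\rho\le\sqrt N$. Put $g_s=\bar Q_{s,t}g$ and $u=g_s/\sqrt N$. Write $u_i=u(\xi^i_s)$, and similarly for other functions. Let $\Pi_1$ and $\Pi_{12}$ be the product $\prod_i(1+u_i)$ with the indicated factors omitted.

For this product, the integrand of (2) is the expectation of $\sum_i\Pi_i\big(V_iN^{-1}\sum_ju_j-\eta_s(V_s)u_i\big)$. By exchangeability, for almost every s,

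$$\frac d{ds}\Psi_s(g_s)=\mathbb E[\Pi_1\bar V_1u_1]+(N-1)\,\mathbb E\big[\Pi_{12}\big(\bar V_1u_2+V_1u_2^2-\eta_s(V_s)u_1u_2\big)\big].\tag{10}$$

For centred a and b, the derivatives of $\Psi_s$ at $g_s$ are

$$\Psi_s'[a]=\sqrt N\,\mathbb E[\Pi_1a_1],\qquad\Psi_s''[a,b]=(N-1)\mathbb E[\Pi_{12}a_1b_2].$$

On the $\|\cdot\|_{(s)}$-ball of radius $1/\rho$ around $g_s$ we have $|\Psi_s|\le C\Psi^*$, where $\Psi^*=m(\rho+1)|e^{W_s(g_s,g_s)/2}|$. Cauchy's estimates give

$$|\Psi_s'[a]|\le C\rho\|a\|\Psi^*,\qquad|\Psi_s''[a,b]|\le C\rho^2\|a\|\|b\|\Psi^*.$$

Write each uncentred function a in (10) as $\eta_s(a)(1+u)+\tilde a$. Then $\tilde a$ is centred and $\|\tilde a\|\le3\|a\|$, while the first summand restores the omitted factor. We obtain

$$\frac d{ds}\Psi_s(g_s)=\eta_s(V_s)\eta_s(g_s^2)\Psi_s(g_s)+O\big(\rho^2\|g_s\|N^{-1/2}\Psi^*\big).$$

Now $\frac d{ds}W_s(g_s,g_s)=2\eta_s(V_s)\eta_s(g_s^2)$, $\widehat\Psi_0=1$, and $\|g_s\|\le e^{-\lambda(t-s)}\|g\|_{(t)}$. Therefore

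$$|\widehat\Psi_t(g)-1|\le C\rho^2\|g\|_{(t)}N^{-1/2}m(\rho+1).\tag{11}$$

Let $n=\lceil(\log N)^{3/4}\rceil$. For large N, (11) gives $m(\rho)\le1+N^{-1/4}m(\rho+1)$ for $1\le\rho\le2n$. Iterating n times yields $m(n)\le2+N^{-n/4}e^{4Cn^2}\le3$. Now apply (11) with $\rho=\max(1,\|g\|_{(t)})\le n-1$. ∎

Let f be real and centred with $\|f\|\le B$, and put $L=\sqrt N\,U(f)$. For real $\omega$, let $a=\eta_t(e^{i\omega f/\sqrt N})$ and $g=\sqrt N(e^{i\omega f/\sqrt N}/a-1)$. Then $\mathbb Ee^{i\omega L}=a^N\Psi_t(g)$ and $g=i\omega f+O_B(\omega^2/\sqrt N)$. Taylor expansion of $a^N$ and Lemma 6 give, for $N\ge C_B$ and $|\omega|\le(\log N)^{3/5}$,

$$\mathbb Ee^{i\omega L}=e^{-\sigma_t^2(f)\omega^2/2}\Big(1+O_B\Big(\frac{|\omega|+|\omega|^3}{\sqrt N}\Big)\Big).\tag{12}$$

### 3.3 The Berry–Esseen bound

In this subsection constants may depend on B, and $d_K$ denotes the Kolmogorov distance. Normalize $\zeta=1$ and take $f=h_1$. We may assume that N is large and $q\le\sqrt N$.

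**Isolated particles.** Choose $T_1$ with $4B^2Ke^{-\lambda T_1}\le1$, and let $r=(t-T_1)_+$. Let I be the set of particles that belong to no arrow in $[r,t]$. Each event $\{i\in I\}$ has probability at least $e^{-2vT_1}$, and two such events have covariance $O(1/N)$. By Chebyshev's inequality, $\mathbb P(|I|<cN)\le C/N$.

Let $\mathcal G$ be generated by the arrows in $[r,t]$, the paths of the particles outside I and, if $r>0$, the configuration at time r. Given $\mathcal G$, the variables $(\xi^i_t)_{i\in I}$ are independent. Their laws are $\nu_iP_{r,t}$, where $\nu_i=\delta_{\xi^i_r}$ if $r>0$ and $\nu_i=\eta_0$ otherwise.

We have $\nu_iP_{r,t}\ge e^{-vT_1}\Phi_{r,t}(\nu_i)$, and f has variance at least 1/2 under $\Phi_{r,t}(\nu_i)$ by (S). So every $f(\xi^i_t)$, $i\in I$, has conditional variance at least c.

It follows that $|\mathbb Ee^{i\omega L}|\le e^{-c\omega^2}+C/N$ for $|\omega|\le c\sqrt N$. Use this for $|\omega|>(\log N)^{3/5}$, and (12) for smaller $|\omega|$. Since $\sigma_t(f)\ge1$, Esseen's smoothing inequality gives

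$$d_K\big(L,\mathcal N(0,\sigma_t^2(f))\big)\le C/\sqrt N.\tag{13}$$

**The nonlinear part.** Write $\sqrt N(U(F)-\theta)/q=L+\sum_{k\ge2}R_k$, with $R_k=\sqrt Nq^{-1}\binom qkU(h_k)$. By part (a),

$$\sum_{k\ge2}\sqrt k\,\|R_k\|_{L^2}\le\sum_{k\ge2}\Big(\frac q{\sqrt N}\Big)^{k-1}\frac{\sqrt k\,(Ck)^{k/2}}{k!}\le\frac{Cq}{\sqrt N}.\tag{14}$$

We use Chen and Shao [19, Theorem 2.1]. Let $X_i$ be independent, let $Y_i=g_i(X_i)$ be centred with $\sum\mathbb EY_i^2=1$, and put $Y=\sum Y_i$. Let R be a function of all the $X_j$, and $R^{(i)}$ a function of $(X_j)_{j\ne i}$. Then

$$d_K(Y+R,Y)\le2\sum_i\mathbb E|Y_i|^3+\mathbb E|YR|+\sum_i\mathbb E|Y_i(R-R^{(i)})|.$$

Apply this given $\mathcal G$, on the event $|I|\ge cN$. Take Y to be L conditionally standardized, and R to be $\sum R_k$ with the same scaling. Take $R^{(i)}=\mathbb E_iR$, where $\mathbb E_i$ integrates out $\xi_t^i$. The conditional variance of L is at least c, so the first term is $O(N^{-1/2})$.

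Each $R_k$ is a sum of functions of at most k variables. Its conditional Hoeffding decomposition therefore gives

$$\sum_{i\in I}\mathbb E[(R_k-\mathbb E_iR_k)^2\mid\mathcal G]\le k\,\mathbb E[R_k^2\mid\mathcal G].$$

Applying Cauchy–Schwarz and averaging over $\mathcal G$,

$$d_K\Big(L+\sum_kR_k,\,L\Big)\le CN^{-1/2}+C\sum_k\sqrt k\,\|R_k\|_{L^2}.$$

With (13) and (14), this proves (b).

### 3.4 Degenerate kernels

By (12) and the Cramér–Wold device, $\sqrt N\,U(f)$ converges to $\mathbb G(f)$, jointly for finitely many centred f. As formal power series,

$$\sum_k\binom Nk\frac{U(f^{\otimes k})}{N^{k/2}}z^k=\exp\Big(\sum_{j\ge1}\frac{(-1)^{j-1}}jN^{1-j/2}U(f^j)z^j\Big).$$

Here $U(f^2)\to\eta_t(f^2)$ in probability, and the terms with $j\ge3$ tend to zero. This proves (c) on the span of the kernels $f^{\otimes k}$, and shows that $\mathcal H_k$ is well defined there.

Now let F be bounded and symmetric on $E^k$, and let $h=\pi_t^{\otimes k}F$. Then

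$$\mathbb EU(h)^2=\sum_{j=0}^kp_{N,j}\,\mu_t^{2k-j}\big(h(x,y)h(x,z)\big),\qquad x\in E^j,\quad y,z\in E^{k-j}.$$

Here $p_{N,j}$ is the probability that two uniform k-subsets of $[N]$ share j points, so $N^jp_{N,j}$ converges. In (1), only sets with $|S|\ge2(k-j)$ contribute.

By Corollary 5 there is thus a finite signed measure $\Lambda$ on $E^k\times E^k$, independent of F, such that

$$\lim_NN^k\,\mathbb EU(\pi_t^{\otimes k}F)^2=\Lambda(F\otimes F)\le\nu(F^2).\tag{15}$$

Here $\nu$ is the symmetrized sum of the two marginals of $|\Lambda|$.

By polarization, the span of all $f^{\otimes k}$ with f bounded is dense among the symmetric functions in $L^2(\nu)$. On this span, (15) and Fatou's lemma give $\mathbb E\,\mathcal H_k(\pi_t^{\otimes k}F)^2\le\nu(F^2)$. So $F\mapsto\mathcal H_k(\pi_t^{\otimes k}F)$ extends continuously from $L^2(\nu)$ to $L^2(\mathbb P)$. Applying (15) to the approximation error extends the convergence in law to every bounded symmetric F. This proves (c). ∎

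## 4. A chi-square estimate

Assume $(H_d)$, and put $\ell(\tau)=1+\int_\tau^1u^{-d/4}du$.

**Proposition 7.** Let $0<\tau\le1/2$. Let $\mathcal K$ be a Markov kernel from E to a Polish space, and put $\nu=\eta_t\mathcal K$. Suppose that $\|\mathcal Kf\|\le D'\tau^{-d/4}\|f\|_{L^2(\nu)}$ for all bounded f. Then, with constants also depending on $D'$,

$$\chi(\mu^n_t\mathcal K^{\otimes n}\mid\nu^{\otimes n})\le C\ell(\tau)\,n/N\qquad\text{for }n\le cN/\ell(\tau).$$

The proof applies (3) to tensor products of Hilbert-valued functions. The hierarchy preserves this class, and a collision between two factors costs only one smoothing factor.

*Proof.* **Norms.** Let $t_*\in(0,1/2]$ be a constant chosen below. The constants $C_1,C_2$ will not depend on it. Set

$$r=(t-t_*)_+,\qquad\kappa_s=(t-s+\tau)^{-d/4},\qquad A=t_*^{-d/2}+\int_\tau^1u^{-d/4}du.$$

Then $A\ge1$ and $\int_r^t\kappa_s\,ds\le A$. For a bounded measurable map $\varphi$ from E to a real separable Hilbert space, and $s\in[r,t]$, define

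$$\alpha_s(\varphi)=\sup_{|e|\le1}\|\langle e,\varphi\rangle\|_{L^2(\eta_s)},\qquad|\varphi|_s=\max\big(\alpha_s(\varphi),\|\varphi\|/\kappa_s\big).$$

For $r\le u<s$, Cauchy–Schwarz and $(H_d)$ give

$$\alpha_u(\bar Q_{u,s}\varphi)\le e^v\alpha_s(\varphi),\qquad\|\bar Q_{u,s}\varphi\|\le e^v\min\big(\|\varphi\|,\,D(s-u)^{-d/4}\alpha_s(\varphi)\big).$$

Also $\min(\kappa_s,(s-u)^{-d/4})\le2^{d/4}\kappa_u$. Hence the norm $[\varphi]_s=\sup_{u\in[r,s]}|\bar Q_{u,s}\varphi|_u$ satisfies

$$|\varphi|_s\le[\varphi]_s\le C_1|\varphi|_s,\qquad[\bar Q_{u,s}\varphi]_u\le[\varphi]_s.\tag{16}$$

For scalar f, and for the pointwise tensor product $x\mapsto\varphi(x)\otimes\psi(x)$,

$$|\eta_s\varphi|\le[\varphi]_s,\quad[\pi_s\varphi]_s\le C[\varphi]_s,\quad[f\varphi]_s\le C\|f\|[\varphi]_s,\quad[\varphi\otimes\psi]_s\le C\kappa_s[\varphi]_s[\psi]_s.\tag{17}$$

Only the last inequality needs an argument. Write $e=\sum_ae_a\otimes e_a'$ with $(e_a)$ an orthonormal basis. Then $\langle e,\varphi\otimes\psi\rangle^2\le\|\varphi\|^2\sum_a\langle e'_a,\psi\rangle^2$, so $\alpha_s(\varphi\otimes\psi)\le\|\varphi\|\alpha_s(\psi)$. Also $\|\varphi\otimes\psi\|\le\|\varphi\|\|\psi\|$.

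**Lists.** An *n-list* at time s consists of n $\eta_s$-centred functions $\varphi_1,\dots,\varphi_n$, each declared to be of one of two types:

- *plain*: real-valued, with size $\|\varphi_i\|$;
- *rough*: Hilbert-valued, with size $\sqrt A\,[\varphi_i]_s$.

At most $N/A$ of the functions may be rough. Let $b_n(s)$ be the supremum of $|\mathbb E\bigotimes_i\varphi_i(\xi^i_s)|$ over n-lists whose sizes are all at most 1. Set $b_0=1$. These quantities are bounded on $[r,t]$ because $\tau>0$.

If $r>0$, then $\kappa_r\le\sqrt A$, so sizes at time r dominate supremum norms. Proposition 4 gives $b_n(r)\le w_n(\sqrt M)$. If $r=0$, this holds by independence.

Apply (3) to a list with k rough functions. Backward propagation does not increase rough sizes, by (16). It increases plain sizes at exponential rate at most v. The first term in the integrand adds the plain function $\bar V_s$, and contributes at most $vnb_{n+1}$.

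For $i\ne j$, the first part of $\Gamma_s^{ij}$ replaces two factors by $V_s(x_i)\,(\varphi_i\otimes\varphi_j)(x_j)$. Split each of these two new factors into its mean and its centred part. For $i=j$, split $\bar V_s\varphi_i$ in the same way. The number of rough functions never increases.

By (17), each pair $(i,j)$ contributes at most $C(b_n+b_{n-1}+b_{n-2})/N$. If $i\ne j$ are both rough, there is an additional contribution of at most

$$\frac{C\kappa_s}N\Big[\frac{b_n+b_{n-1}}{\sqrt A}+\frac{b_{n-1}+b_{n-2}}A\Big].$$

Suppose that $b_m(s)\le Rw_m(\rho)$ for all m, with $\rho\ge1$. By (4), the additional contributions sum to at most

$$CRw_n\kappa_s\Big[\frac{k^2}{\sqrt{ANn}}+\frac{k^2}{An}\Big]\le2CRw_n\frac{n\kappa_s}A,$$

because $k\le\min(n,N/A)$. Using (4) and (5) for the other terms, the whole integrand is at most

$$C_2\,Rn\,(\rho+\kappa_s/A)\,w_n(\rho)\tag{18}$$

times the product of the sizes at time s.

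**Closing the estimate.** Choose

$$\rho_*=\sqrt M\,e^{1+2C_2},\qquad t_*=\min\Big(\frac12,\frac1{v+2C_2\rho_*}\Big),$$

$$\rho_s=\sqrt M\exp\int_r^s\big(v+2C_2(\rho_*+\kappa_u/A)\big)du.$$

Then $\rho_s\le\rho_*$ on $[r,t]$. Let $R=\sup_{n,s}b_n(s)/w_n(\rho_s)<\infty$. By (3) and (18), for $n\ge1$,

$$b_n(s)\le e^{nv(s-r)}w_n(\sqrt M)+C_2Rn\int_r^se^{nv(s-u)}\Big(\rho_*+\frac{\kappa_u}A\Big)w_n(\rho_u)\,du\le\Big(1+\frac R2\Big)w_n(\rho_s).$$

Thus $R\le2$ and $b_n(s)\le2w_n(\rho_*)$. With $t_*$ now fixed, $A\le C\ell(\tau)$.

**Conclusion.** Define $\varphi(x)=d\mathcal K(x,\cdot)/d\nu-1\in L^2(\nu)$. Since $\langle e,\varphi\rangle=\mathcal Ke-\nu(e)$, the map $\varphi$ is measurable and centred, with $\alpha_t(\varphi)\le1$ and $\|\varphi\|\le D'\kappa_t$. Hence $e_k=\mathbb E\bigotimes_{i\le k}\varphi(\xi^i_t)$ satisfies

$$|e_k|\le(CAk/N)^{k/2}\qquad(1\le k\le N/A).$$

For $k=1$ we need more. Using (3), the bound $\|c^1_r\|\le M/N$, and $\|\bar Q_{s,t}\varphi\|\le C\kappa_s$,

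$$|e_1|\le\frac{C\sqrt A}N+C\int_r^t\Big(\sqrt A\,b_2(s)+\frac{\kappa_s}N\Big)ds\le\frac{CA}N.$$

The density of $\mu^n_t\mathcal K^{\otimes n}$ with respect to $\nu^{\otimes n}$ is $\mathbb E\bigotimes_{i\le n}(1+\varphi(\xi^i_t))$. Since $\varphi(x)\perp1$, the terms in its expansion are orthogonal. For $n\le cN/\ell(\tau)$,

$$\chi^2=\sum_{k=1}^n\binom nk|e_k|^2\le n\Big(\frac{CA}N\Big)^2+\sum_{k\ge2}\Big(\frac{eCAn}N\Big)^k\le C'\Big(\frac{An}N\Big)^2.\qquad∎$$

## 5. Proof of Theorem 2

### 5.1 Dimension below four

Here $\ell(0)<\infty$. The case $t=0$ is trivial. For $t>0$, apply Proposition 7 at time $t-\tau$ with $\mathcal K=P_{t-\tau,t}$. Its hypothesis follows from $(H_d)$ and $\eta_t\le e^v\eta_{t-\tau}\mathcal K$.

As $\tau\to0$ with N fixed, $\mu^n_{t-\tau}\mathcal K^{\otimes n}\to\mu^n_t$ and $\eta_{t-\tau}\mathcal K\to\eta_t$ in total variation. Passing to the limit gives, for bounded F and $n\le cN$,

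$$|(\mu^n_t-\eta_t^{\otimes n})(F)|\le C(n/N)\|F\|_{L^2(\eta_t^{\otimes n})}.$$

This is (b). It implies (a) for $d<4$, since (a) is trivial for $q>cN$.

### 5.2 Dimension four and above

We prove that, for $0<\tau\le1/2$,

$$\Delta_q\le C\big(q^2\tau+q\,\ell(\tau)\big)/N.\tag{19}$$

Taking $\tau=q^{-4/d}/2$ then gives (a). We may assume $q\le cN/\ell(\tau)$. The idea is to replace the last $\tau$ units of time by rejection sampling.

Let $r=(t-\tau)_+$. Adjoin a cemetery point $\partial$ to E, and for $s\in[r,t]$ put

$$\mathcal K_s(x,\cdot)=\tfrac12Q_{s,t}(x,\cdot)+\big(1-\tfrac12Q_{s,t}1(x)\big)\delta_\partial.$$

Fix F on $E^q$ with $\|F\|\le1$. For a finite sequence y, let $J(y)$ be the position of its q-th entry different from $\partial$, or $\infty$ if there is none. Let $g(y)$ be F evaluated at the first q such entries, with $g=0$ if $J=\infty$. For $x\in E^n$, with n arbitrary, put $G_s(x)=\mathcal K_s^{\otimes n}g(x)$.

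Each entry survives with probability at least $e^{-v}/2$. Let Z be the number of independent trials with this success probability needed for q successes. Then $\mathbb EZ^4\le Cq^4$. If x and x′ agree in their first m entries, then

$$|G_s(x)-G_s(x')|\le2\,\mathbb P(Z>m).\tag{20}$$

Let $x^{-i}$ be x with entry i deleted. Killing an entry amounts to deleting it, so (2) applies with $H_s=\sum_iV_s(x_i)(G_s(x^{-i})-G_s(x))$. Thus

$$\mathcal J_sG_s-H_s=\frac1N\sum_{i,j}V_s(x_i)\big(G_s(x^{i\leftarrow j})-G_s(x^{-i})\big).$$

If $j\le i$, the two sequences agree in their first $i-1$ entries. If $j>i$, then $x^{i\leftarrow j}$ agrees in its first $j-1$ entries with $(x^{i\leftarrow j})^{-j}$. The latter is a rearrangement of $x^{-i}$, so it may replace $x^{-i}$ under the exchangeable law $\mu^N_s$. By (20),

$$|\mu^N_t(G_t)-\mu^N_r(G_r)|\le\frac{2v\tau}N\sum_{i,j}\mathbb P(Z\ge\max(i,j))\le\frac{Cq^2\tau}N.$$

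Moreover,

$$|\mu^N_t(G_t)-\mu^q_t(F)|+|\eta_r^{\otimes N}(G_r)-\eta_t^{\otimes q}(F)|\le2\,\mathbb P(Z>N)\le Cq/N.$$

Indeed, $\mathcal K_t$ is an independent thinning, and the survivors under $(\eta_r\mathcal K_r)^{\otimes N}$ are i.i.d. with law $\eta_t$.

It remains to bound $(\mu^N_r-\eta_r^{\otimes N})(G_r)$, which vanishes if $r=0$. If $r>0$, Proposition 7 applies at time r to $\mathcal K_r$. Its hypothesis follows from $(H_d)$ and $\eta_r\mathcal K_r\ge\frac12(e^{-v}\eta_t+\delta_\partial)$.

Let $m_*$ be the largest integer with $2^{m_*}q\le cN/\ell(\tau)$. For $0\le m\le m_*$, the function $g\,1\{2^{m-1}q<J\le2^mq\}$ depends only on the first $2^mq$ entries. Its $L^2$ norm under the product law is at most $C4^{-m}$. By Proposition 7 it contributes at most $C2^{-m}q\ell(\tau)/N$.

The event $\{J>2^{m_*}q\}$ has probability at most $C2^{-m_*}\le Cq\ell(\tau)/N$ under both laws. Summing the contributions proves (19).

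### 5.3 Lower bounds

**The bound q/N.** Normalize $\|f\|\le1$. For $0<y\le1$, let $F=\operatorname{Re}\prod_{j\le q}(1+iyf(x_j)/\sqrt q)$. Then $\|F\|\le\sqrt e$ and $\eta_t^{\otimes q}(F)=1$. Only even orders occur in the expansion, so Proposition 4 gives

$$\mu^q_t(F)-1=-\tfrac12y^2(q-1)\,c^2_t(f\otimes f)+O(y^4q^2/N^2).$$

By Corollary 5, $c^2_t(f\otimes f)\ge W_t(f,f)/(2N)$ for large N. A sufficiently small fixed y gives the claim.

**The torus, d≥5.** Here $\eta_t$ is uniform and $\bar V=0$, so (3) is a closed equation for $\mu^q$. By uniqueness, $\mu^q_t$ is the law of q Brownian particles in which each ordered pair has arrows of rate $1/N$. The total rate of arrows between distinct particles is $\beta=q(q-1)/N$.

Let $a=q^{2-4/d}/N$, and first suppose $a\le a_0\le1$. Put $\varepsilon=bq^{-2/d}$ and $\tau=L\varepsilon^2$. The constants $L\ge1$, $b\le1$ and $a_0$ will be chosen in that order.

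Let $\mathcal C$ be the event that two of the q points lie within distance $\varepsilon$. Its probability under the uniform law is $p\le Cq^2\varepsilon^d=Cb^d$. By Proposition 7,

$$\chi:=\chi\big(\mu^q_{t-\tau}P_{t-\tau,t}^{\otimes q}\mid\eta_t^{\otimes q}\big)\le C\tau^{1-d/4}q/N,$$

provided that $Lb^2\le1/2$ and $(Lb^2)^{1-d/4}a_0\le c$.

Consider two disjoint events. Given that no arrow occurs in $[t-\tau,t]$, the probability of $\mathcal C$ is at least $p-\chi\sqrt p$. Given that an arrow occurs in $[t-\varepsilon^2,t]$, the two particles of the last arrow end within distance $\varepsilon$ with probability at least $c_0(d)>0$. Therefore

$$\mu^q_t(\mathcal C)-p\ge c_0(1-e^{-\beta\varepsilon^2})-\beta\tau p-\chi\sqrt p\ge ab^2\Big(\frac{c_0}4-CLb^d-CL^{1-d/4}\Big),$$

where we used $ab^2/2\le\beta\varepsilon^2\le ab^2$. Choose L large, then b small, then $a_0$ small. This gives $\Delta_q\ge ca$.

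If $a>a_0$ and N is large, choose $2\le q'<q$ with $(q')^{2-4/d}/N\in[a_0/4,a_0]$. Then $\Delta_q\ge\Delta_{q'}\ge ca_0/4$. ∎

## 6. Proof of Theorem 3

Let $n=\lfloor cN\rfloor$, with c from Theorem 2(b). A U-statistic of order at most n is the average of the corresponding U-statistics of all subsamples of size n. Exchangeability, Cauchy–Schwarz and Theorem 2(b) therefore give

$$\mathbb E|U(G)|\le C\,\|U_n^{\rm iid}(G)\|_{L^2}\tag{21}$$

for every square-integrable symmetric kernel G of order at most n. Here $U_n^{\rm iid}$ is computed from n i.i.d. variables of law $\eta_t$.

Since $\operatorname{Var}(F)\ge q\zeta$, the hypothesis forces $q=o(N)$. Let $G=F-\theta-\sum_ih_1(x_i)$. By orthogonality,

$$\|U_n^{\rm iid}(G)\|_{L^2}^2=\sum_{k\ge2}\binom qk^2\binom nk^{-1}\eta_t^{\otimes k}(h_k^2)\le\frac{q^2}{n^2}\operatorname{Var}(F).$$

By (21) and $\sigma_t^2(h_1)\ge\zeta$,

$$\frac{\sqrt N\,\mathbb E|U(G)|}{q\,\sigma_t(h_1)}\le C\sqrt{\frac{\operatorname{Var}(F)}{N\zeta}}\longrightarrow0.$$

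It remains to show that $\sqrt N\,U(f)/\sigma_t(f)$ is asymptotically standard normal, where $f=h_1/\sqrt\zeta$.

On centred functions, $\sigma_t$ is a norm equivalent to the $L^2(\eta_t)$ norm, uniformly in t. Indeed, $\eta_s((\bar Q_{s,t}g)^2)\le e^v\eta_t(g^2)$ for $t-s\le1$. For $t-s>1$, $(H_d)$ and (8) give $\|\bar Q_{s,t}g\|\le Ce^{-\lambda(t-s)}\|g\|_{L^2(\eta_t)}$.

Let $f_B=\pi_t(f1_{\{|f|\le B\}})$. By uniform integrability, $\delta_B=\sup_N\|f-f_B\|_{L^2(\eta_t)}\to0$ as $B\to\infty$. For each large fixed B, Theorem 1(b) with $q=1$ shows that $\sqrt N\,U(f_B)/\sigma_t(f_B)$ is asymptotically standard normal.

Finally, $|\sigma_t(f)-\sigma_t(f_B)|\le C\delta_B$, and (21) gives $\sqrt N\,\mathbb E|U(f-f_B)|\le C\delta_B$. Let $N\to\infty$ and then $B\to\infty$. ∎
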